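# Sharp collapse threshold for solitary waves with self-steepening and nonlocal nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized nonlinear Schrödinger equation for solitary waves near the transition from supercritical to subcritical bifurcations, keeping the self-steepening, nonlocal and six-wave terms together. It is proved that there is a sharp threshold $N_*$ for the number of waves. No pulse collapses below $N_*$, and at $N_*$ there is a pulse which collapses self-similarly in finite time. Its profile is a ground state of a nonlocal equation, which is shown to be unique, even and nondegenerate. Part of the subcritical soliton branch turns out to be stable. The results hold, in particular, for the coefficients of interfacial deep-water waves.

**1.** A wave packet in a focusing medium can spread, turn into solitons, or collapse, that is, develop a singularity in finite time. For the critical nonlinear Schrödinger equation (NLSE), collapse requires a definite number of waves and follows from the virial identity. Near the point where the bifurcation of solitary waves changes from supercritical to subcritical, the cubic coefficient is small and further nonlinear terms must be kept. As shown by Agafontsev, Dias and Kuznetsov [1,2], the envelope then obeys

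$$i\psi_t+\psi_{xx}-\mu|\psi|^2\psi+4i\beta|\psi|^2\psi_x+\gamma\psi\,\hat k|\psi|^2+3C|\psi|^4\psi=0,\tag{1}$$

where $\hat k$ has the symbol $|k|$. For interfacial deep-water waves $\beta=6/\sqrt{427}$, $\gamma=32/\sqrt{427}$ and $C=319/1281$. With $\rho=|\psi|^2$ and $j=\operatorname{Im}\bar\psi\psi_x$, the conserved quantities are

$$N=\int\rho,\qquad P=\int j,\qquad H=\int\Big[|\psi_x|^2+\frac\mu2\rho^2+2\beta\rho j-\frac\gamma2\rho\hat k\rho-C\rho^3\Big].\tag{2}$$

In Ref. [1] a collapse criterion was derived for $\beta=0$. For $\beta\ne0$ the derivative of $\int x^2\rho$ contains the indefinite term $4\beta\int x\rho^2$, and collapse was seen only numerically.

Later work has dealt mostly with the local model $\gamma=0$, whose solitons are explicit. Wu [3] and Hayashi [4] found the bound on $N$ that guarantees global existence. Ohta [5] separated stable from unstable solitons, and Fukaya and Hayashi [6] proved instability of the borderline one. The question of collapse is raised in [6,7]. In the integrable case $\gamma=C=0$ all solutions are global [8]. For nonlocal equations of the type (1), traveling waves were obtained variationally in [9], and collapse is known for the integrable Calogero–Moser model [10], which corresponds to $\beta=0$, $C=-\gamma^2/12$.

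The subject of this paper is the full nonlocal equation. For $\gamma>0$ the exponentially decaying solitons are not known explicitly. Moreover, the nonlocal term has the wrong sign both for rearrangement inequalities and for the maximum principle, which are the usual tools for proving uniqueness and nondegeneracy. We assume only that

$$\beta\neq0,\qquad \gamma\ge0,\qquad C\ge0,\qquad \gamma+C>0 .$$

Put $\kappa=C+\beta^2$. For real $r\in H^1(\mathbb R)$ write $T=\int r_x^2$, $W=\int r^2\hat k r^2$, $I=\int r^4$, $S=\int r^6$, and

$$E[r]=T-\frac\gamma2W-\kappa S,\qquad e(N)=\inf\Big\{E[r]:\ \int r^2\le N,\ I=1\Big\}.\tag{3}$$

Let $N_{cr}$ be the first zero of $e$; it is the number of waves of the ground state with $\mu=0$. Let $N_*>N_{cr}$ be the unique root of

$$e(N_*)+\beta^2/N_*=0.\tag{4}$$

We prove the following statements.

**(A)** *Every $H^1$ solution of (1) with $N<N_*$ is global and bounded in $H^1$.*

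**(B)** *For $N_{cr}<N\le N_*$, problem (3) has a positive minimizer $Q_N$, unique up to translation. It can be taken even and decays exponentially. The function $1/Q_N^2$ is strictly convex, and $Q_N$ is nondegenerate in the sense of (20) below.*

**(C)** *Let $Q=Q_{N_*}$, $c=2\beta/N_*$ and*

$$\Phi(y)=Q(y)\exp\Big(\frac{icy}2-i\beta\int_0^yQ^2\Big).\tag{5}$$

*For every $\mu$ and every $a>0$, Eq. (1) has an $H^1$ solution on an interval $[-t_0,0)$ with $N=N_*$ such that, as $t\to0$,*

$$\Big\|(a|t|)^{1/2}e^{-i\theta(t)}\psi\big(t,X(t)+a|t|y\big)-\Phi(y)\Big\|_{H^1}=O(|t|),\qquad X(t)=\frac ca\ln\frac1{|t|}+O(1),\tag{6}$$

*with some real $\theta(t)$. In particular, $\max|\psi|$ becomes infinite at $t=0$.*

**(D)** *For $\mu>0$, the solitons of (1) generated by $Q_N$ with $N_{cr}<N<N_*$ are orbitally stable.*

Thus $N_*$ is the exact threshold. By [8], the condition $\gamma+C>0$ cannot be dropped from (C).

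The main step is the identity (18), which restores a positivity principle when the density is varied by transport. Transport variables are familiar from aggregation problems [11], and a positive kernel acting on a derivative variable was recently used for the Hartree equation by Gu and Yang [12]. Uniqueness is deduced by continuation, following Frank and Lenzmann [13]. The collapsing solution is built from an approximate profile by backward integration and compactness, as in [14–16].

Below $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and $\Lambda=\frac12+x\partial_x$. The substitution $\psi=e^{i(px-p^2t)}\tilde\psi(x-2pt,t)$ replaces $\mu$ by $\mu+4\beta p$ and preserves the form of (6). We therefore take $\mu=0$ in parts 2, 6 and 7.

**2.** We first need the Cauchy problem in the energy space. We use the gauge method [17], applied separately to positive and negative frequencies (compare [18]).

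Let $\mathcal D=i\partial_t+(1-i\delta)\partial_x^2$ with $0\le\delta\le1$. On a time interval of length $\tau\le1$ put

$$\|w\|_{\mathcal X}=\|w\|_{L^\infty L^2}+\|w\|_{L^4L^\infty}+\delta^{1/2}\|w_x\|_{L^2L^2}.$$

Suppose that $\|u\|_{L^\infty H^1}+\|\mathcal Du\|_{L^\infty L^2}\le M$ and

$$\mathcal Dw+4i\beta|u|^2w_x+\gamma u\,\hat k(\bar uw+u\bar w)=f.\tag{7}$$

We claim that, with an absolute constant $C_0$,

$$\|w\|_{\mathcal X}\le C_0\|w(0)\|_2+C_M\|f\|_{L^1L^2}+C_M\tau^{1/4}\big(1+\|u_x\|_{L^4L^\infty}\big)\|w\|_{\mathcal X}.\tag{8}$$

Denote by $\mathcal R$ any term with $L^2$ norm at most $C_M[(1+\|u_x\|_\infty)\|w\|_2+\|f\|_2]$, and by $\Pi_\pm$ the projections on positive and negative frequencies. Calderón's commutator estimate [19] states that

$$\|[\hat k,v]w\|_2+\|[\Pi_\pm,v]w_x\|_2\lesssim\|v_x\|_\infty\|w\|_2 .$$

Hence the nonlocal term in (7) equals $\gamma|u|^2\hat kw+\gamma u^2\hat k\bar w+\mathcal R$.

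Put $\tilde w=w-\frac\gamma2u^2J\bar w$ with $J=(R+\hat k)^{-1}$, and take $R=R(M)$ so large that $\|\tilde w-w\|_2\le\frac12\|w\|_2$. We have

$$\mathcal D\bar w=2\bar w_{xx}-\overline{\mathcal Dw},\qquad \|\mathcal Dw-f\|_{H^{-1}}\lesssim\|w\|_2,\qquad \|\mathcal D(u^2)\|_2\lesssim1+\|u_x\|_\infty .$$

Therefore $\mathcal D(u^2J\bar w)=-2u^2\hat k\bar w+\mathcal R$, and the term with $\bar w$ cancels in the equation for $\tilde w$. The functions $w_\pm=\Pi_\pm\tilde w$ then satisfy

$$\mathcal Dw_\pm+i(4\beta\mp\gamma)|u|^2\partial_xw_\pm=\mathcal R .$$

The primitive $m=\int_{-\infty}^x|u|^2$ obeys $\|m_t\|_\infty\lesssim1+\|u_x\|_\infty$. So $z_\pm=e^{i(4\beta\mp\gamma)m/2}w_\pm$ satisfy $\mathcal Dz_\pm=\mathcal R+O(\delta|u|^2|\partial_xw_\pm|)$. The energy and $L^4L^\infty$ Strichartz estimates for $\mathcal D$ are uniform in $\delta$, and they give (8).

Now replace $i\partial_t+\partial_x^2$ in (1) by $\mathcal D$ with $\delta>0$. This parabolic problem is solvable as long as the $H^1$ norm is bounded, and $N$ decreases. The function $w=\psi_x$ satisfies (7) with $u=\psi$ and $\|f\|_2\le C_M(1+\|\psi_x\|_\infty)$. By (8), $\|\psi_x\|_{\mathcal X}$ is bounded uniformly in $\delta$ on an interval depending only on $\|\psi(0)\|_{H^1}$. A weak limit as $\delta\to0$ solves (1) and lies in $L^\infty H^1\cap L^4W^{1,\infty}$.

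For two solutions in this class, $w=\psi_1-\psi_2$ satisfies (7) with $\delta=0$, $u=(\psi_1+\psi_2)/2$ and

$$\|f\|_2\lesssim(1+\|u_x\|_\infty)\|w\|_2+\|w\|_\infty .$$

This gives uniqueness, and Lipschitz dependence in $L^2$ on bounded sets of $H^1$.

The limit conserves $N$, while the regularized flow changes $N$ by $O(\delta)$, so the convergence is strong in $L^2$. The regularized flow changes $P$ by $O(\delta^{1/2})$ and increases $H$ by at most $O(\delta)$. Hence $P$ is conserved and $H(t)\le H(0)$. By uniqueness and the symmetry $\psi\to\bar\psi(-x,-t)$, $H$ is conserved too, and so $\psi$ is continuous in $H^1$. Thus a solution can cease to exist only if $\|\psi_x\|_2\to\infty$.

**3.** Consider the variational problem (3). From $\|r\|_\infty^3\le3(IT)^{1/2}$ we obtain

$$S\lesssim I^{4/3}T^{1/3},\qquad W\lesssim I^{2/3}T^{2/3}.\tag{9}$$

So $e(N)$ is finite, and bounds on $E$ and $I$ imply a bound on $T$. By scaling, $E[r]\ge e(N)I^2$ whenever $\int r^2\le N$.

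Write $\psi=re^{i\varphi}$, $u=\varphi_x+\beta\rho$ and $u_*=(P+\beta I)/N$. Since $\int\rho u=P+\beta I$, we have

$$H=E[r]+\frac\mu2I+\frac{(P+\beta I)^2}N+\int\rho(u-u_*)^2,\tag{10}$$

and therefore

$$H\ge\Big(e(N)+\frac{\beta^2}N\Big)I^2+\Big(\frac{2\beta P}N+\frac\mu2\Big)I+\frac{P^2}N.\tag{11}$$

For $N<N_*$ the first coefficient is positive, so $I$ is bounded. Then (9) and (10) bound $\|\psi_x\|_2$, which proves (A).

A distant flat pulse adds waves at no cost, so in (3) we may require $\int r^2=N$. Substituting $r=N^{-1/2}\tilde r(x/N^2)$, we find

$$e(N)=\inf\Big\{\frac{\tilde T}{N^3}-\frac{\gamma\tilde W}{2N^2}-\frac{\kappa\tilde S}N:\ \int\tilde r^2=\int\tilde r^4=1\Big\}.\tag{12}$$

Hence $e>0$ for small $N$. Since $\tilde S>1$, we also have $e+\beta^2/N<0$ for large $N$. By (9), only bounded $\tilde T$ matter when $N$ stays in a compact interval. Therefore $e$ is locally the sum of a concave function and a smooth one. As $e$ is also nonincreasing, $N_{cr}$ and $N_*$ are well defined.

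Let $N_{cr}\le N\le N_*$ and $g=-e(N)$, so that $0\le gN\le\beta^2$. After translations, a minimizing sequence $r_n$ has a weak limit $r\ne0$ in $H^1$, because $I=1$ excludes vanishing. The functionals $E$ and $I$ split asymptotically between $r$ and $r_n-r$. For $W$ this holds because $r(r_n-r)\to0$ in $H^{1/2}$. With $\alpha=I[r]$ we get

$$-g\ge E[r]-g(1-\alpha)^2\ge-g\alpha^2-g(1-\alpha)^2 .$$

If $g>0$, then $\alpha=1$, $r$ is a minimizer and $\|(r_n-r)_x\|_2\to0$. If $g=0$, then $E[r]=0$, and a rescaling of $r$ is a minimizer.

Let $Q\ge0$ be a minimizer with $\int Q^2=N$, and now write $\rho=Q^2$. It minimizes $E+gI^2$ at fixed $N$. Hence $Q>0$, and for some $\omega$

$$-Q''+\omega Q+4gQ^3-\gamma Q\hat k\rho-3\kappa Q^5=0 .\tag{13}$$

Moreover the form

$$\mathcal B(\zeta)=\langle L_+\zeta,\zeta\rangle+16g\langle Q^3,\zeta\rangle^2\tag{14}$$

is nonnegative for $\zeta\perp Q$. Here

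$$L_+\zeta=-\zeta''+(\omega+12g\rho-\gamma\hat k\rho-15\kappa\rho^2)\zeta-2\gamma Q\hat k(Q\zeta).$$

Since $L_+Q'=0$ and $L_+\Lambda Q=-2\omega Q-4gQ^3$, both $Q'$ and $\Lambda Q$ are null vectors of $\mathcal B$ on $Q^\perp$. Varying $N$ in (12) with $\tilde r$ fixed gives, for the one-sided derivatives,

$$e'(N+)\le-\omega\le e'(N-).\tag{15}$$

**4.** Call a positive $H^1$ solution of (13) *admissible* if $I=1$, $\omega>0$, and $\mathcal B\ge0$ on $Q^\perp$. In this part $\gamma\ge0$, $g\ge0$ and $\kappa$ are arbitrary. We show that every admissible solution is nondegenerate.

Equation (13) reads $Q''=(\omega+V)Q$, where $V=4g\rho-\gamma\hat k\rho-3\kappa\rho^2$ is smooth and tends to zero. So $Q$ and its derivatives decay exponentially. The function $w=Q'/Q$ satisfies $w'+w^2=\omega+V$ and tends to $\mp\sqrt\omega$ as $x\to\pm\infty$. For $h=1/\rho$ it follows that

$$\rho h''=4w^2-2w'=4\omega+4V-6w'\to4\omega\qquad(|x|\to\infty).$$

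Take a function $\phi$ with $f=\phi'\in C_c^\infty$. Transport the density by a map $Y$ with $Y'=A=(1+\tau\phi)^{-1/2}$, so that $\rho_\tau(Y(x))=\rho(x)/A(x)$. This preserves $N$. The corresponding variation of $Q$ is $\zeta=-\xi Q'-\frac12\xi'Q$, where $\xi'=-\phi/2$.

The functional $S=\int\rho^3(1+\tau\phi)$ is affine in $\tau$, and $I=\int\rho^2(1+\tau\phi)^{1/2}$. Up to terms affine in $\tau$,

$$T=\frac{\tau^2}{16}\int\frac{\rho f^2}{1+\tau\phi},\qquad W=\frac1\pi\iint\rho(x)\rho(y)\frac{\{A^{-2}\}-\{A\}^{-2}}{(x-y)^2}\,dx\,dy,$$

where braces denote the mean over the interval between $x$ and $y$.

To obtain the second formula, change variables in $2\pi W=\iint(\rho_\tau(x)-\rho_\tau(y))^2(x-y)^{-2}$ and remove the strip $|x-y|<\epsilon$. This gives

$$\pi W=\lim_{\epsilon\to0}\Big[\frac2\epsilon\int\rho^2A^{-2}-\iint_{|x-y|>\epsilon}\frac{\rho(x)\rho(y)}{(x-y)^2\{A\}^2}\Big],$$

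and $A^{-2}$ is affine in $\tau$.

Next, $\{A^{-2}\}-\{A\}^{-2}=\frac34\tau^2(1+O(\tau))(\{\phi^2\}-\{\phi\}^2)$. For $x<y$ the variance is

$$\{\phi^2\}-\{\phi\}^2=\frac1{(y-x)^2}\int_x^y\!\!\int_x^y\big(\min(s,t)-x\big)\big(y-\max(s,t)\big)f(s)f(t)\,ds\,dt .$$

The second derivative of $E+gI^2$ at $\tau=0$ equals $2\mathcal B(\zeta)$. Collecting terms, we get

$$16\,\mathcal B(\zeta)=\int\rho f^2-\iint\mathcal K(s,t)f(s)f(t)\,ds\,dt=:\mathcal Q(f).\tag{16}$$

The kernel is symmetric and **nonnegative**. For $s<t$ it is

$$\mathcal K=\frac{12\gamma}\pi\iint_{x<s,\ y>t}\rho(x)\rho(y)\frac{(s-x)(y-t)}{(y-x)^4}\,dx\,dy+4g\int_{-\infty}^s\rho^2\int_t^\infty\rho^2 .\tag{17}$$

We now prove the identity

$$\rho h''-\mathcal Kh''=4\omega .\tag{18}$$

Since $h''>0$ outside a compact set, the order of integration in $\mathcal Kh''$ may be changed. Integration by parts, with $\rho^2h'=-\rho'$ and $I=1$, shows that the second term of (17) contributes $4g\rho$. Let $h_{xy}$ be the chord of $h$ over $[x,y]$. The first term contributes

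$$\frac{12\gamma}\pi\iint_{x<s<y}\rho(x)\rho(y)\frac{h_{xy}(s)-h(s)}{(y-x)^3}\,dx\,dy=\frac{12\gamma}\pi\,\frac{G(s)}{\rho(s)},$$

where

$$G(s)=\int_0^\infty\!\!\int_0^\infty\Big[\rho(s)\frac{q\rho(s+q)+p\rho(s-p)}{p+q}-\rho(s-p)\rho(s+q)\Big]\frac{dp\,dq}{(p+q)^3}.$$

The bracket and its $s$-derivative are $O(\min(1,(p+q)^2))$. Hence the integral converges, can be differentiated, and tends to zero as $|s|\to\infty$.

Restrict the integration to $p+q>\epsilon$ and use

$$\pi\hat k\rho(s)=-\int_0^\infty[\rho(s+q)+\rho(s-q)-2\rho(s)]\,q^{-2}dq .$$

The first term in the bracket gives

$$\frac{\rho(s)}3\int_0^\infty\frac{[\rho(s+q)+\rho(s-q)]\,q\,dq}{\max(q,\epsilon)^3}=\frac{\rho^2}\epsilon-\frac\pi3\rho\hat k\rho+o(1),$$

and this expansion may be differentiated in $s$. On the product $\rho(s-p)\rho(s+q)$ we have $\partial_s=\partial_q-\partial_p$. So the $s$-derivative of its integral is

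$$\rho(s)\int_\epsilon^\infty\frac{\rho(s+q)-\rho(s-q)}{q^3}\,dq=\frac{2\rho\rho'}\epsilon-\frac\pi2\rho\hat k\rho'+o(1).$$

The singular terms cancel, and

$$G'=-\frac\pi3\rho'\hat k\rho+\frac\pi6\rho\hat k\rho'.\tag{19}$$

Thus the derivative of $\rho(\rho h''-\mathcal Kh''-4\omega)$ equals

$$(\rho^2h'')'-8g\rho\rho'+4\rho'(\gamma\hat k\rho-\omega)-2\rho(\gamma\hat k\rho)'.$$

Substitute $\gamma\hat k\rho-\omega=-Q''/Q+4g\rho-3\kappa\rho^2$ and $\rho^2h''=6Q'^2-2QQ''$. The terms with $g$ cancel, and so do those with $\kappa$. What remains is

$$(10Q'Q''-2QQ''')-8Q'Q''+(2QQ'''-2Q'Q'')=0 .$$

The differentiated function vanishes at infinity, so (18) follows.

This identity has three consequences. First, write $h''=f_+-f_-$ with $f_\pm\ge0$ having disjoint supports up to endpoints. The negative part $f_-$ is continuous and compactly supported, so $\mathcal Q(f_-)\ge0$. Multiplying (18) by $f_-$ gives

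$$4\omega\int f_-=-\mathcal Q(f_-)-\int f_-\mathcal Kf_+\le0 .$$

Hence $f_-=0$, and then (18) gives $h''\ge4\omega/\rho>0$.

Second, we use the inequality

$$2f(s)f(t)\le f(s)^2\frac{h''(t)}{h''(s)}+f(t)^2\frac{h''(s)}{h''(t)}$$

together with (18) and the boundedness of $\rho h''$. They give

$$\mathcal Q(f)\ge\int\frac{4\omega}{h''}f^2\gtrsim\int\rho f^2 .$$

Every $\zeta\in C_c^\infty$ orthogonal to $Q$ arises from a transport, namely with $\xi=-2h\int_{-\infty}^xQ\zeta$. Subtracting an affine function from $\xi$ changes $\zeta$ by a combination of $Q'$ and $\Lambda Q$, so we may assume $\xi(0)=\xi'(0)=0$. Since $\int_x^\infty\rho\lesssim\rho(x)$ for $x>0$, and likewise for $x<0$, Hardy's inequality gives

$$\|\zeta\|_2^2\lesssim\int\rho(\xi^2+\xi'^2)\lesssim\int\rho f^2 .$$

Using density and $\mathcal B(\zeta)\ge\frac12\|\zeta'\|_2^2-O(\|\zeta\|_2^2)$, we conclude that

$$\mathcal B(\zeta)\gtrsim\operatorname{dist}_{H^1}\big(\zeta,\operatorname{span}\{Q',\Lambda Q\}\big)^2\qquad\text{for all }\zeta\perp Q.\tag{20}$$

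Third, integrate (18) over the line. Using $\rho h''-4\omega=4V-6w'$, $\int w'=-2\sqrt\omega$ and $\int\hat k\rho=0$, we obtain

$$\sqrt\omega=\kappa-gN+\frac\gamma\pi\iint_{x<y}\frac{\rho(x)\rho(y)}{(y-x)^3}\int_x^y(h_{xy}-h)\,ds\,dx\,dy .\tag{21}$$

By the convexity of $h$, the last term is nonnegative.

**5.** We now show that the minimizers of part 3 are admissible. First, admissible minimizers with $N_{cr}\le N\le N_*$ satisfy $\omega\ge\omega_0$ for some $\omega_0>0$ independent of $N$. For $C>0$ this follows from (21), because $\kappa-gN\ge C$.

If $C=0$, then $\gamma>0$. Place the maximum $\rho_0$ of $\rho$ at the origin. Then $\rho_0\ge1/N$, and both $\rho_0$ and $\|\rho'\|_2$ are bounded by (9). Hence the two intervals on which $\rho_0/4\le\rho\le\rho_0/2$ have lengths bounded below, and they lie in $|x|\le4N/\rho_0$. For $x<0<y$ in these intervals, convexity gives $\int_x^y(h_{xy}-h)\ge(y-x)/2\rho_0$. So the last term of (21) is bounded below.

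At $N=N_{cr}$ a minimizer has exactly $N_{cr}$ waves and $E=0$. Then (12) gives $e'(N_{cr}+)<0$. Let $(N_{cr},N_1)$ be the maximal interval on which $e'(N-)<0$. On this interval every minimizer has exactly $N$ waves. If also $N\le N_*$, it is admissible by (15), and so $e'(N+)\le-\omega_0$.

Suppose that $N_1\le N_*$. Since $e$ is concave up to a smooth function, $e'(N_1+)\le e'(N_1-)\le-\omega_0$, and $e'$ stays negative slightly beyond $N_1$. This is a contradiction. Hence all positive minimizers with $N_{cr}<N\le N_*$ are admissible and have $g>0$.

To prove uniqueness, fix $N$ and $g$, decrease $\gamma$ to zero, and treat $(Q,\omega,\kappa)$ as unknowns. We impose (13), $\int Q^2=N$, $I=1$, and a condition fixing the translation. The linearized problem is Fredholm, and its homogeneous form is

$$L_+\zeta+\dot\omega Q-3\dot\kappa Q^5=0,\qquad\zeta\perp Q,\ Q^3,\ Q'.$$

Pairing with $\Lambda Q$ gives $\dot\kappa=0$. Then $\mathcal B(\zeta)=0$, so $\zeta=0$ by (20), and $\dot\omega=0$. The only obstruction to solvability is orthogonality to $Q'$, which holds automatically by translation invariance. The implicit function theorem thus gives a branch, locally unique up to translation.

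Admissibility persists along the branch. Indeed, $Q$ remains the lowest eigenfunction of its Schrödinger operator, and $\mathcal B$ keeps its two null vectors while remaining coercive on a complement.

Pairing (13) with $\Lambda Q$ shows that $E=-g$ on the branch. Hence $d\kappa/d\gamma=-W/2S$. By (9), $W\lesssim T^{2/3}\lesssim1+\kappa$, while $S\ge1/N$. So $\kappa$ increases and stays bounded as $\gamma$ decreases. Consequently $T$ and $\omega$ are bounded, and by (21) $\omega$ stays away from zero.

The density has a single maximum, which we place at the origin, so $\rho\le N/|x|$. Together with the $H^2$ bound from (13), this makes $V$ uniformly small at infinity. Thus $Q$ decays exponentially, uniformly along the branch. The branch is therefore precompact, its limit points are admissible, and it extends to $\gamma=0$.

At $\gamma=0$ use the variable $m=\int_{-\infty}^x\rho$. The first integral of (13) becomes $\rho_m^2/4=\omega+2g\rho-\kappa\rho^2$ on $0<m<N$, with $\rho=0$ at both ends. Hence

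$$\rho=\frac g\kappa\Big(1-\frac{\cos[2\sqrt\kappa(m-N/2)]}{\cos z}\Big),\qquad z=\sqrt\kappa N\in(\pi/2,\pi).$$

The condition $I=1$ reads $gN^3(z-\tan z)/z^3=1$, whose left side is strictly decreasing in $z$. So all branches end at the same solution, and by local uniqueness they coincide. Applying uniqueness to $Q(-x)$ gives evenness. This proves (B).

We record a compactness property. Suppose that $\psi_n$ satisfy

$$N(\psi_n)\to N\in(N_{cr},N_*],\qquad I\to1,\qquad E[|\psi_n|]\to e(N),\qquad \int\rho_n(u_n-u_0)^2\to0$$

for a constant $u_0$. By part 3 and (B), $|\psi_n|\to Q_N$ in $H^1$ after translations. The functions $\psi_n\exp(i\beta\int^x\rho_n-iu_0x)$ have Dirichlet integrals tending to that of $Q_N$. Hence, up to phases, they converge to $Q_N$ in $H^1$.

Let now $\mu>0$, $N_{cr}<N<N_*$ and $I_0=\mu/4g$. Put $r=I_0^{1/2}Q_N(I_0x)$. Then $r\exp(i\omega I_0^2t-i\beta\int^xr^2)$ is a soliton of (1) with $P=-\beta I_0$. For these $N$ and $P$ the right side of (11) has a strict minimum at $I=I_0$, and the soliton attains it. By (10) and the compactness property, any sequence whose $N,P,H$ tend to the soliton values converges to the soliton up to translations and phases. Conservation of $N,P,H$ now gives (D) by the Cazenave–Lions argument [20].

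**6.** From now on $N=N_*$ and $g=\beta^2/N_*$. Define gradients by $dF(v)=2\langle F',v\rangle$. Then $P'(U)=-iU_y$, and Eq. (1) reads $i\psi_t=H'(\psi)$.

Put $\Omega=\omega+c^2/4$ and introduce $q=\psi\exp(i\beta\int^x\rho-icx/2)$. Then

$$H+\Omega N-cP=\int\Big[|q_x|^2+\omega|q|^2+2g|q|^4-\frac\gamma2|q|^2\hat k|q|^2-\kappa|q|^6\Big].$$

So $\Phi$ is a critical point of this functional, and by (10) it has $H=P=0$. Let $\mathcal L$ be the linearization of $H'+\Omega-cP'$ at $\Phi$. If a perturbation $v$ of $\Phi$ corresponds to the perturbation $\zeta+i\eta$ of $q=Q$, then

$$\langle\mathcal Lv,v\rangle=\langle L_+\zeta,\zeta\rangle+\int\rho\,\vartheta^2,\qquad\vartheta=(\eta/Q)'.$$

On the space $\mathcal T=\{v:\ v\perp\Phi,\ v\perp P'(\Phi)\}$ we have $\zeta\perp Q$ and $\int\rho\vartheta=4\beta\langle Q^3,\zeta\rangle$. With $\vartheta_*=N_*^{-1}\int\rho\vartheta$, this gives

$$\langle\mathcal Lv,v\rangle=\mathcal B(\zeta)+\int\rho(\vartheta-\vartheta_*)^2 .\tag{22}$$

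By (20), this form is nonnegative on $\mathcal T$ and has a three-dimensional null space, spanned by $i\Phi$, $\Phi'$ and $\Lambda\Phi$. The operator $\mathcal L$ is a relatively compact perturbation of $-\partial^2+ic\partial+\Omega\ge\omega$. Hence the form is coercive in $H^1$ on any complement of the null space in $\mathcal T$.

Therefore, for a Schwartz function $f$ orthogonal to these three vectors, the equation

$$\mathcal Lv+\alpha\Phi-\alpha'P'(\Phi)=f$$

has a solution with $v\in\mathcal T$ and real $\alpha,\alpha'$. This $v$ is a Schwartz function. Indeed, the only slowly decaying coefficient is $\hat k\rho=O(x^{-2})$, so each inversion of the constant-coefficient operator improves the decay.

In the variables $\psi=L^{-1/2}e^{i\theta}U(s,y)$, $y=(x-X)/L$, $ds=dt/L^2$, Eq. (1) becomes

$$iU_s=H'(U)+\theta_sU-\frac{X_s}LP'(U)+i\frac{L_s}L\Lambda U.\tag{23}$$

We look for a profile $U_b=\Phi+\sum_{l\ge1}b^l\Phi_l$ with

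$$L_s/L=-b,\qquad b_s=\Gamma_b=\sum_{l\ge2}\Gamma_lb^l,\qquad\theta_s=\Omega_b,\qquad X_s/L=c_b,$$

where $\Omega_b$ and $c_b$ are series in $b$ starting with $\Omega$ and $c$. The residual is

$$\Psi_b=H'(U_b)+\Omega_bU_b-c_bP'(U_b)-ib\Lambda U_b-i\Gamma_b\partial_bU_b.\tag{24}$$

At first order we need $\Phi_1\in\mathcal T$ with $\mathcal L\Phi_1+\Omega_1\Phi-c_1P'(\Phi)=i\Lambda\Phi$. This is solvable because $P(\Phi)=0$. The number

$$\sigma=\langle\mathcal L\Phi_1,\Phi_1\rangle=\langle i\Lambda\Phi,\Phi_1\rangle$$

is positive. Otherwise $i\Lambda\Phi\perp\mathcal T$, so $\Lambda\Phi\in\operatorname{span}\{i\Phi,\Phi'\}$. This would make $(y-y_0)\rho$ constant for some $y_0$, which is impossible.

Suppose that $\Psi_b=-b^lf_l+O(b^{l+1})$ with $l\ge2$, and that $N(U_b)-N_*$ and $P(U_b)$ are $O(b^l)$. The identities

$$2\langle\Psi_b,iU_b\rangle=-\Gamma_b\partial_bN(U_b),\qquad2\langle\Psi_b,\partial_yU_b\rangle=-(b+\Gamma_b\partial_b)P(U_b)$$

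show that $f_l\perp i\Phi$ and $f_l\perp\Phi'$. Choose a Schwartz function $v_l$ such that adding $b^lv_l$ removes the terms of order $b^l$ from $N$ and $P$. Then put $\Phi_l=v_l+v$ with $v\in\mathcal T$, and solve

$$\mathcal Lv+\Omega_l\Phi-c_lP'(\Phi)=f_l-\mathcal Lv_l+i\Gamma_l\Phi_1 .$$

The right side is orthogonal to $i\Phi$ and $\Phi'$. Since $\langle i\Phi_1,\Lambda\Phi\rangle=-\sigma\ne0$, a suitable $\Gamma_l$ makes it orthogonal to $\Lambda\Phi$ as well. So the construction continues to all orders.

Fix $K\ge6$ and truncate the series at order $K+2$. Then $\Psi_b$, $N(U_b)-N_*$ and $P(U_b)$ are $O(b^{K+3})$, and their $b$-derivatives are $O(b^{K+2})$.

Let $\mathcal H_b=H(U_b)$ and $Z=\Gamma_b\partial_bU_b+b\Lambda U_b$. We have $\Gamma_b\partial_b\mathcal H_b+2b\mathcal H_b=2\langle H'(U_b),Z\rangle$. Expressing $H'(U_b)$ from (24), and expanding $H+\Omega N-cP$ at $\Phi$, we find

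$$\Gamma_b\partial_b\mathcal H_b+2b\mathcal H_b=O(b^{K+2}),\qquad\mathcal H_b=\sigma b^2+O(b^3),\qquad\text{hence}\quad\Gamma_b=-b^2+O(b^3).\tag{25}$$

**7.** It remains to find an exact solution near this profile. In what follows $b\le b_0(K)$, with $b_0$ small. The implied constants are then independent of $K$, since they are determined by the first few terms of the series. The norm $\|\cdot\|$ is that of $H^1$.

Take $b_n\to0$ and $L_n=(\mathcal H_{b_n}/\sigma)^{1/2}$. Let $\psi_n$ be the solution with data $L_n^{-1/2}U_{b_n}(x/L_n)$ at $t_n=-b_n$. It has $H=\sigma$, and we follow it backward in time.

Write $U=U_b+\varepsilon$, and fix $L,b,\theta,X$ by the conditions

$$\langle\varepsilon,i\Lambda U_b\rangle=\langle\varepsilon,i\partial_bU_b\rangle=\langle\varepsilon,i\Phi\rangle=\langle\varepsilon,\Phi'\rangle=0.\tag{26}$$

At $b=0$ the Jacobian is block triangular. One block has determinant $\pm\sigma^2$, and the other is the Gram matrix of $i\Phi$ and $\Phi'$. So the parameters are well defined and $C^1$ near the profile.

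Put $\Delta=\sigma-\mathcal H_b/L^2$. At $t=t_n$ both $\varepsilon$ and $\Delta$ vanish. We work on the maximal interval on which

$$\|\varepsilon\|\le b^2,\qquad|\Delta|\le b,\qquad b_n/2\le b\le b_0 .$$

There $L=b(1+O(b))$. Conservation of $N$ and $P$ gives

$$|\langle\varepsilon,U_b\rangle|+|\langle\varepsilon,P'(U_b)\rangle|\lesssim\|\varepsilon\|^2+b^K.\tag{27}$$

Expand $H+\Omega_bN-c_bP$ at $U_b$. Its increment equals $L^2\Delta+O(b^K)$ by the conservation laws. The linear term is $2\langle\Psi_b,\varepsilon\rangle$, by (24) and (26). The quadratic term is coercive by (22), (26) and (27). Hence

$$\|\varepsilon\|^2\lesssim b^2|\Delta|+b^K.\tag{28}$$

Introduce $m_1=L_s/L+b$, $m_2=b_s-\Gamma_b$, $m_3=\theta_s-\Omega_b$ and $m_4=X_s/L-c_b$. Let $\mathcal L_b$ be the linearization of $H'+\Omega_b-c_bP'$ at $U_b$. By (23),

$$i\varepsilon_s=\Psi_b+(\mathcal L_b-ib\Lambda)\varepsilon+im_1\Lambda U-im_2\partial_bU_b+m_3U-m_4P'(U)+O_{L^2}(\|\varepsilon\|^2).$$

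Pair this equation with $Z_1=\Lambda U_b$ and $Z_2=\partial_bU_b$, and use the time derivatives of the first two conditions (26). The terms linear in $\varepsilon$ that do not contain the $m_l$ combine into $\langle\varepsilon,\mathcal MZ_{1,2}\rangle$, where $\mathcal M=\mathcal L_b-ib\Lambda-i\Gamma_b\partial_b$. Scaling, and differentiation of (24) in $b$, give

$$\mathcal MZ_1=(\Lambda+2)\Psi_b-2\Omega_bU_b+c_bP'(U_b)+2ibZ_1+2i\Gamma_bZ_2,$$

$$\mathcal MZ_2=\partial_b\Psi_b-(\partial_b\Omega_b)U_b+(\partial_bc_b)P'(U_b)+iZ_1+i(\partial_b\Gamma_b)Z_2 .$$

By (26) and (27), these linear terms are therefore $O(\|\varepsilon\|^2+b^K)$. The products of $Z_{1,2}$ with $U_b$ and $P'(U_b)$ are $O(b^K)$, while $\langle iZ_1,Z_2\rangle=\sigma+O(b)$. Thus

$$|m_1|+|m_2|\lesssim\|\varepsilon\|^2+b^K+(\|\varepsilon\|+b^K)\sum_l|m_l| .$$

The last two conditions (26) give $|m_3|+|m_4|\lesssim\|\varepsilon\|+b^K+|m_1|+|m_2|$. Altogether,

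$$|m_3|+|m_4|\lesssim\|\varepsilon\|+b^K,\qquad|m_1|+|m_2|\lesssim\|\varepsilon\|^2+b^K.\tag{29}$$

In particular $b_s=-b^2(1+O(b))$, so $b$ increases backward in time. From the definition of $\Delta$,

$$-L^2\Delta_s=(\Gamma_b\partial_b\mathcal H_b+2b\mathcal H_b)+m_2\partial_b\mathcal H_b-2m_1\mathcal H_b .$$

Using (25), (28) and (29), we arrive at

$$\Big|\frac{d\Delta}{db}\Big|\le C_1\Big(\frac{|\Delta|}b+b^{K-3}\Big),\qquad\Delta(b_n)=0,\tag{30}$$

where $C_1$ does not depend on $K$. Choose $K\ge2C_1+6$. Gronwall's inequality gives

$$|\Delta|\le\frac{C_1b^{K-2}}{K-2-C_1}\le b^{K-2},$$

and then $\|\varepsilon\|^2\lesssim b^K$ by (28).

These bounds improve the assumed ones, so they hold until $b$ reaches $b_0$. Since $db/dt=b_s/L^2=-1+O(b)$, there is $t_0>0$, independent of $n$, such that on $[-t_0,t_n]$

$$b=|t|+O(t^2),\qquad L=|t|+O(t^2),\qquad X_t=\frac c{|t|}+O(1),\qquad\|\varepsilon\|\lesssim|t|^{K/2}.\tag{31}$$

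Translate $\psi_n$ and rotate its phase so that $X=\theta=0$ at $t=-t_0$. The functions $\psi_n(-t_0)$ are bounded in $H^1$, and we claim that they are precompact in $L^2$. Fix $t\in(-t_0,0)$. By (31), the number of waves in $|x|>R$ at time $t$ is $O(|t|^K)+o(1)$ as $R\to\infty$, uniformly in $n$. On $[-t_0,t]$ the flux $2j+2\beta\rho^2$ is bounded in $L^1$. Hence, with a smooth cutoff, this number changes by $O(1/R)$ between $t$ and $-t_0$. As $t$ is arbitrary, the claim follows.

Let $\psi$ be the solution whose data at $-t_0$ are the limit of a subsequence. It has $N=N_*$. By part 2, $\psi_n(t)\to\psi(t)$ in $L^2$ and weakly in $H^1$ as long as $\psi$ exists, and the bounds (31) keep $\psi$ in existence for all $t<0$. Along a further subsequence the parameters converge locally uniformly, so (31) passes to the limit. This gives (6) with $a=1$. The scaling $\psi\to a^{1/2}\psi(a^2t,ax)$ gives every $a>0$, and (C) is proved.

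**8.** We conclude by comparing these results with the picture in Ref. [1].

Self-steepening raises the collapse threshold from $N_{cr}$ to $N_*$, but it does not remove collapse, however small $\gamma+C>0$ is. The solitons in (D) have frequencies $\omega I_0^2\to\infty$ as $N\to N_{cr}$. So the subcritical branch contains arbitrarily narrow stable solitons, although the scaling argument of [1] suggests instability.

The soliton-like core observed in [1] can also be identified. Consider any collapsing solution and rescale it to $I=1$. The rescaled $H$, $P$ and $\mu$ then tend to zero. By (10) and the compactness property of part 5, the rescaled pulse ends up arbitrarily close to $\Phi$ in $H^1$, up to translation and phase, provided $N-N_*$ is small enough.

The modulus of $\Phi$ is even, and the asymmetry appears in the next order. By the symmetry $v(y)\to\bar v(-y)$ we may take $\Omega_1=c_1=0$. Writing the equation for $\Phi_1$ in the variables $\zeta,\eta$ then gives

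$$|U_b|^2=Q^2+2bQ\zeta_1+O(b^2),\qquad L_+\zeta_1=\beta y\Big(2Q^2-\frac1{N_*}\Big)Q,$$

with $\zeta_1$ odd. The asymmetry thus changes sign with $\beta$, in agreement with [1].

The threshold solution (6) has $\max|\psi|^4\propto|t|^{-2}$. The law $\max|\psi|^4\propto|t|^{-1}$, found numerically in [1] for amplified solitons, describes a different regime. We do not prove that law, nor that collapse occurs for an open set of initial data.
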